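\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dcap}{\operatorname{dcap}}
\newcommand{\hcap}{\operatorname{hcap}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Half-plane capacity and the area of two shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the half-plane capacity of a hull is comparable to the euclidean area of its hyperbolic neighborhood. One inequality is a single application of the maximum principle. The other follows by applying the Cauchy--Schwarz inequality along two families of parallel lines. The same argument gives the corresponding estimate for the conformal radius.
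\end{abstract}

\section{Introduction and results}

A \emph{hull} is a bounded subset $A$ of the upper half-plane $\bbH$ whose complement $\Omega=\bbH\setminus A$ is a simply connected domain. There is a unique conformal map $g\colon\Omega\to\bbH$ with $g(z)-z\to0$ at infinity. By Schwarz reflection it has a Laurent expansion there with real coefficients,
\begin{equation}\label{E:g}
  g(z)=z+\frac{h}{z}+O(|z|^{-2}),
\end{equation}
and $h=\hcap(A)$ is the \emph{half-plane capacity} of $A$. This is the time parameter of the chordal Loewner equation; see \cite{L}. Write $|E|$ for the euclidean area of $E$, and $N_\rho(A)$ for the set of points within distance $\rho$ of $A$ in the hyperbolic metric $|dz|/\Im z$. The aim of this note is an elementary proof of the following estimate.

\begin{thm}\label{T1}
For every hull $A$ and every $\rho>0$,
\[
  \pi(\cosh\rho-1)\,\hcap(A)\le |N_\rho(A)|\le 4\pi e^{3\rho}\,\hcap(A).
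\]
In particular, $\hcap(A)$ and $|N_1(A)|$ are comparable with absolute constants.
\end{thm}

There is a companion result in the unit disc $\bbD$. Suppose that $\bbD\setminus B$ is a simply connected domain containing $0$, and let $G\colon\bbD\setminus B\to\bbD$ be the conformal map with $G(0)=0$ and $G'(0)>0$. The \emph{conformal radius} of $\bbD\setminus B$ at $0$ is $1/G'(0)$, and we put $\dcap(B)=\log G'(0)$. Neighborhoods are now taken in the metric $2|dz|/(1-|z|^2)$.

\begin{thm}\label{T2}
Let $B\subset\{1/2<|z|<1\}$ be such that $\bbD\setminus B$ is a simply connected domain. Then for every $\rho>0$,
\[
  \pi\tanh^2(\rho/2)\,\dcap(B)\le |N_\rho(B)|\le 128\pi^3e^{3\rho}\,\dcap(B).
\]
\end{thm}

Apart from the values of the constants, which we have not tried to optimize, these are Theorems 1.1 and 1.2 of Rohde and Wong \cite{RW}. They first treat the disc, using an induction over dyadic squares from Rohde and Zinsmeister \cite{RZ} and the Beurling projection theorem, and reach the half-plane by a limiting argument. The first published proof of the half-plane estimate is due to Lalley, Lawler and Narayanan \cite{LLN}, who learned the statement from Schramm. It combines a Vitali-type covering lemma, the strong subadditivity of $\hcap$, a height bound derived from the Loewner equation, and a harmonic measure estimate.

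The proof below needs none of these tools, and it does not decompose the hull. Its main observation is that the region under the least Lipschitz graph above $A$ is covered by just two shadows of $A$, cast by parallel light from the upper left and from the upper right. The area of each shadow is controlled by the Dirichlet integral of $\Im(z-g(z))$, and this integral equals $\pi\hcap(A)$.

\begin{remark}
The analytic ingredients are classical. Proposition~\ref{P:energy} is a form of Gronwall's area theorem, and the estimate for a single shadow is an instance of the length--area method of Gr\"otzsch and Ahlfors. Areas cut off by Lipschitz graphs have been compared with conformal invariants in work on the angular derivative; see Burdzy \cite{B}, Sastry \cite{S} and \cite[Chapter~V]{GM}. Energy is related to Whitney cubes, through Hardy's inequality, in Aikawa's work on quasiadditivity \cite{AE}. Dubinin \cite{D} obtained other lower bounds for $\hcap$ by symmetrization. We use no result from these works, and we have not seen the two-shadow argument elsewhere.
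\end{remark}

\section{Proofs}

Fix a hull $A$ and write $z=x+iy$. Define
\[
  v=\Im g \ \text{ on }\Omega,\qquad v=0\ \text{ on }A\cup\bbR,\qquad u=y-v .
\]
Since $g$ is a homeomorphism onto $\bbH$ that is bounded on bounded sets, $\Im g$ tends to $0$ at every finite boundary point of $\Omega$. Thus $u$ and $v$ are continuous on $\overline\bbH$ and harmonic in $\Omega$, and
\[
  u=0\ \text{ on }\bbR,\qquad u=y\ \text{ on }A.
\]
On $A$ we set $\nabla v=0$ and $\nabla u=(0,1)$.

However rough $A$ is, the fundamental theorem of calculus holds for $v$, and hence for $u$, along almost every line of any given direction. Indeed, $\int_E|\nabla v|^2=|g(E\cap\Omega)|$ is finite for bounded $E$, so on almost every such line $\nabla v$ is integrable over all segments in $\overline\bbH$. Given such a segment, apply the fundamental theorem on each of its maximal subintervals where $v>0$, and add. The function $v$ vanishes at all endpoints of these subintervals, except possibly at the two ends of the segment, so the sum is the total increment of $v$.

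\begin{prop}\label{P:energy}
$\displaystyle\int_\bbH|\nabla u|^2=\pi\hcap(A)$.
\end{prop}

\begin{proof}
We integrate $|\nabla u|^2=1-2v_y+|\nabla v|^2$ over a large half-disc $H_R=\bbH\cap\{|z|<R\}$. The first term gives $\pi R^2/2$. For the second, integration along vertical lines and (\ref{E:g}) give
\[
  \int_{H_R}v_y=\int_0^\pi v(Re^{i\theta})\,R\sin\theta\,d\theta=\frac\pi2(R^2-h)+O(1/R).
\]
The third gives $|g(H_R\cap\Omega)|$, the area enclosed by $\bbR$ and the arc $g(Re^{i\theta})$, $0\le\theta\le\pi$. With $z=Re^{i\theta}$, this area is
\[
  \frac12\int_0^\pi\Re\big[\,\overline{g(z)}\,zg'(z)\big]\,d\theta=\frac{\pi}{2}R^2+O(1/R),
\]
because $(\bar z+h/\bar z)(z-h/z)$ has real part $R^2-h^2/R^2$. Altogether we obtain $\pi h+O(1/R)$. Let $R\to\infty$.
\end{proof}

For $k\ge1$, the region under the least $(1/k)$-Lipschitz graph above $A$ is
\[
  \Lambda_k(A)=\{x+iy\in\bbH\colon |x-x_0|\le k(y_0-y)\text{ for some }x_0+iy_0\in A\}.
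\]

\begin{prop}\label{P:shadow}
$\displaystyle|\Lambda_k(A)|\le 2k^2\int_\bbH|\nabla u|^2$.
\end{prop}

\begin{proof}
Let the \emph{shadow} $S_\pm$ be the set of $z\in\bbH$ for which the ray $\{z+t(i\pm k)\colon t\ge0\}$ meets $A$. Suppose that both rays from $z$ miss $A$. Together with any horizontal line above $z$ and $A$, they form a triangle whose boundary lies in $\Omega$. As $\Omega$ is simply connected, the whole triangle lies in $\Omega$. So the cone between the rays misses $A$, which means that $z\notin\Lambda_k(A)$. Therefore
\[
  \Lambda_k(A)\subset S_+\cup S_-.
\]

Fix a sign. For $s\in\bbR$, let $a=a(s)$ be the greatest height at which the line $y\mapsto s+y(i\pm k)$ meets $A$, with $a=0$ if it misses $A$. The part of this line in $S_\pm$ is given by $0<y\le a$, and along it $u$ goes from $0$ to $a$. By the Cauchy--Schwarz inequality, for almost every $s$,
\[
  a^2=\Big(\int_0^a(u_y\pm ku_x)\,dy\Big)^2\le a\int_0^a(u_y\pm ku_x)^2\,dy,
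\]
the integrals being taken along the line. The map $(s,y)\mapsto s+y(i\pm k)$ preserves area, so
\[
  |S_\pm|=\int_\bbR a(s)\,ds\le\int_\bbH(u_y\pm ku_x)^2 .
\]
The two integrands add up to $2u_y^2+2k^2u_x^2\le2k^2|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $N=N_\rho(A)$. Recall that the hyperbolic disc of radius $\rho$ about $x_0+iy_0$ is the euclidean disc with center $x_0+iy_0\cosh\rho$ and radius $y_0\sinh\rho$. Since $A$ is closed in $\bbH$, the set $N$ is the union of these closed discs over $x_0+iy_0\in A$.

For the right-hand inequality, take $k=e^\rho$. A point $x+iy$ of the disc about $x_0+iy_0\in A$ satisfies $|x-x_0|\le ky_0/2$ and $y\le ky_0$, so $x+iy/(2k)\in\Lambda_k(A)$. By the two propositions,
\[
  |N|\le 2k\,|\Lambda_k(A)|\le4\pi k^3h.
\]

For the left-hand inequality, put $m=\pi(\cosh\rho-1)$ and
\[
  W(z)=\int_N\Im\frac1{\bar\zeta-z}\,d^2\zeta\qquad(z\in\bbH),
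\]
where $d^2\zeta$ is area measure. The kernel is positive, and harmonic in each variable. If $z=x+iy\in A$, we integrate only over the hyperbolic disc about $z$, and the mean value property gives
\[
  W(z)\ge\frac{\pi y^2\sinh^2\rho}{y(1+\cosh\rho)}=my=m\,u(z).
\]
Moreover $W\ge0$, while $u$ tends to $0$ on $\bbR$ and at infinity. By the maximum principle, $mu\le W$ in $\Omega$. As $y\to\infty$ we have $y\,u(iy)\to h$ and $y\,W(iy)\to|N|$. Hence $mh\le|N|$.
\end{proof}

This finishes the proof in the half-plane. For the disc we run the same argument, using a logarithmic coordinate for the shadows.

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $d=\dcap(B)$ and $N=N_\rho(B)$. For the right-hand inequality, let $A=\{w\in\bbH\colon e^{iw}\in B\}$, a $2\pi$-periodic set of height at most $\log2$. With $w=x+iy$, put $v(w)=-\log|G(e^{iw})|$ on $\bbH\setminus A$, $v=0$ on $A\cup\bbR$, and $u=y-v$. As before, these functions are continuous and can be integrated along almost every line. Also $v=y-d+o(1)$ uniformly as $y\to\infty$.

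Over the rectangle $(0,2\pi)\times(0,Y)$, the integrals of $v_y$ and of $|\nabla v|^2$ both equal $2\pi(Y-d)+o(1)$. For the first, integrate along vertical lines. The second is the integral of $|\zeta|^{-2}$ over $\bbD\setminus G(\{|z|\le e^{-Y}\})$, and the set removed lies between two discs about $0$ of radii $e^{d-Y+o(1)}$. Hence, on the half-strip $P=(0,2\pi)\times(0,\infty)$,
\[
  \int_P|\nabla u|^2=\int_P\big(1-2v_y+|\nabla v|^2\big)=2\pi d.
\]
A triangle in $\bbH$ whose boundary $\gamma$ misses $A$ still contains no point of $A$. Otherwise, by the argument principle, the closed curve $e^{i\gamma}$ in the simply connected domain $\bbD\setminus B$ would wind around a point of $B$. So the proof of Proposition~\ref{P:shadow} applies with $s$ ranging over one period, and it gives
\begin{equation}\label{E:periodic}
  |\Lambda_k(A)\cap P|\le4\pi k^2d.
\end{equation}

Let $z=re^{ix}\in N$ with $r>0$. Choose $b=e^{i(x_0+iy_0)}\in B$ within hyperbolic distance $\rho$ of $z$, with $|x-x_0|\le\pi$. At euclidean distance $s$ from $b$ the hyperbolic density is at least $1/(1-|b|+s)$, so $|z-b|\le(e^\rho-1)(1-|b|)$. Since $1-|b|\le y_0$ and $|b|>1/2$, it follows that
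\[
  1-r\le e^\rho y_0,\qquad |x-x_0|\le\pi\frac{|z-b|}{|b|}\le2\pi e^\rho y_0 .
\]
Thus $x+i(1-r)/(2e^\rho)\in\Lambda_k(A)$ for $k=4\pi e^\rho$. Using $r\,dr\,dx\le dr\,dx$ and (\ref{E:periodic}), we get
\[
  |N|\le2e^\rho\,|\Lambda_k(A)\cap P|\le128\pi^3e^{3\rho}d.
\]

For the left-hand inequality, put $t=\tanh(\rho/2)$ and
\[
  W(z)=\int_N\Re\frac1{1-z\bar\zeta}\,d^2\zeta\qquad(z\in\bbD).
\]
Again the kernel is positive and harmonic in each variable. The hyperbolic disc of radius $\rho$ about $b\in B$ has euclidean center $(1-t^2)b/(1-t^2|b|^2)$ and radius $t(1-|b|^2)/(1-t^2|b|^2)$. By the mean value property,
\[
  W(b)\ge\frac{\pi t^2(1-|b|^2)}{1-t^2|b|^2}\ge\pi t^2\log\frac1{|b|},
\]
because the concave function $1-s^2+\log s$ is nonnegative at $s=1/2$ and at $s=1$. The function $\log|G(z)/z|$ is harmonic in $\bbD\setminus B$, has boundary values $\log(1/|z|)$, and equals $d$ at the origin. The maximum principle now yields $\pi t^2d\le W(0)=|N|$.
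\end{proof}

\end{document}
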